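\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title[Sparseness and regularity by averaging]{Sparseness and regularity of Navier--Stokes solutions by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Albritton--Bradshaw criterion, according to which
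a Navier--Stokes solution with sufficiently $L^p$-sparse initial data continues
past a prescribed time. The proof rests on one observation: the heat kernel is
at most $4/3$ times its own average over balls of radius $\leq\sqrt t$. This
replaces the decomposition into near and far fields. It also removes the
logarithmic lower bound on the scale of sparseness and shows that the constant
in the criterion may be taken to be $5$, for all $d$ and $p$.
\end{abstract}

\maketitle

\parskip 2pt

\section{Introduction}

This note concerns the role of sparseness in the regularity theory of the
Navier--Stokes equations
\begin{equation}
  \partial_t u+u\cdot\nabla u-\Delta u+\nabla \pi=0,\quad
  \operatorname{div}u=0 \quad\text{in }\R^d\times(0,T).
\end{equation}
Gruji\'c~\cite{Gru13} discovered, using analyticity and harmonic measure, that
a solution remains regular if the region where it is large is thin enough.
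Albritton and Bradshaw~\cite[Theorem~1.2]{AB22} proved a criterion of this kind
in $L^p$, $d<p\leq\infty$, by real-variable methods. Theirs is the simplest
proof of that criterion known to us.

Our aim is to simplify it further. The substance of their argument is an
estimate for the heat flow of sparse data, which they obtain by truncating the
heat kernel and balancing three error terms. We show that the truncation is
unnecessary, and that omitting it yields a stronger theorem.

\subsection{Introduction to sparseness}

We use the definition from~\cite{AB22}. Throughout, $B_\ell=B_\ell(0)$ and
$1/\infty=0$.

\begin{definition}[$L^p$-sparseness]\label{def:sparse}
Given $p\in[1,\infty]$, $\varepsilon,\beta\in(0,1)$ and $\ell>0$, we call
$f\in L^p(\R^d;\R^d)$ \emph{$(\varepsilon,\beta,\ell)$-sparse in $L^p$} when
some measurable $S\subset\R^d$ satisfies
\begin{equation}\label{eq:sparse}
  \|f\|_{L^p(S^c)}<\beta\|f\|_{L^p}
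  \quad\text{and}\quad
  |S\cap B_\ell(x)|\leq\varepsilon|B_\ell|\ \text{ for all }x\in\R^d.
\end{equation}
\end{definition}

The second condition is a statement about a convolution. With
$\chi=\one_{B_\ell}/|B_\ell|$, it reads $\chi*\one_S\leq\varepsilon$. Our idea
is that, once $t\geq\ell^2$, a factor $\chi$ can be inserted into the heat
kernel $G$ almost for free:
\begin{equation}\label{eq:idea}
  G\leq\tfrac43\,G*\chi .
\end{equation}
Hence $S$ has Gaussian measure at most $\frac43\varepsilon$, wherever the
Gaussian is centered. H\"older's inequality converts this into decay of the heat
flow in $L^p$.

The parameters of the criterion are expressed through the constants of the
classical local theory, which we now recall; see~\cite{FJR72,GIM99}
and~\cite[Chapter~5]{Tsa18}. Fix $d\geq3$ and $p\in(d,\infty]$, write
$L^p_\sigma$ for the divergence-free fields in $L^p$, and set
\[
  \theta=\frac12\Big(1-\frac dp\Big).
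\]
There are constants $c_p\in(0,1]$ and $C_1\geq(2c_p)^{-1}$, depending on $d$
and $p$, with the following property. For $u_0\in L^p_\sigma$, let the
\emph{guaranteed existence time} $\bar T$ be given by
\begin{equation}\label{eq:Tbar}
  \|u_0\|_{L^p}\bar T^{\theta}=c_p
\end{equation}
(with $\bar T=\infty$ if $u_0=0$). Then $u_0$ launches a unique strong (mild)
solution $u\in C((0,\bar T];L^p)$, bounded in $L^p$ by $2\|u_0\|_{L^p}$, and
its Duhamel term obeys
\begin{equation}\label{eq:duhamel}
  \|u(\cdot,t)-e^{t\Delta}u_0\|_{L^p}\leq C_1t^{\theta}\|u_0\|_{L^p}^2,
  \qquad 0<t<\bar T.
\end{equation}
This is the setting of~\cite{AB22}, and it is the only result that we quote.
Any admissible pair $(c_p,C_1)$ may be used below.

\begin{theorem}[Regularity criterion]\label{thm:main}
Let $u_0\in L^p_\sigma(\R^d)$ and $T_0>\bar T$. Let $\gamma\in(0,1)$ and
$T_1>0$ be determined by
\begin{equation}\label{eq:times}
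  \gamma\,\|u_0\|_{L^p}T_0^{\theta}=c_p,
  \qquad
  \|u_0\|_{L^p}T_1^{\theta}=\frac{\gamma}{2C_1}.
\end{equation}
Suppose that $u_0$ is $(\varepsilon,\beta,\ell)$-sparse in $L^p$, where
$\ell=\sqrt{T_1}\,\bar\ell$ and
\begin{equation}\label{eq:new}
  \beta\leq\frac\gamma5,
  \qquad
  \big(\varepsilon\max\{1,\bar\ell\}^d\big)^{1-\frac1p}\leq\frac\gamma5 .
\end{equation}
Then the strong solution with initial data $u_0$ exists on $(0,T_1+T_0]$, and
so extends past $T_0$.

In particular, the conclusion holds under the hypotheses
of~\cite[Theorem~1.2]{AB22},
\begin{equation}\label{eq:old}
  \bar\ell^2\geq C_0\log(C_0/\gamma),\qquad
  \beta=C_0^{-1}\gamma,\qquad
  \varepsilon^{1-\frac1p}\leq C_0^{-1}\gamma/\bar\ell^d,
\end{equation}
with $C_0=5$.
\end{theorem}

In~\cite{AB22}, $C_0$ is an unspecified constant depending on $d$ and $p$.
Condition~\eqref{eq:new} imposes no lower bound on $\bar\ell$, and for small
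$\gamma$ it admits data which~\eqref{eq:old} excludes; see
Example~\ref{ex:slabs}. The blow-up criterion~\cite[Corollary~1.3]{AB22}
improves in the same way.

\begin{corollary}[Blow-up criterion]\label{cor:blowup}
Let $u$ be a strong $L^p$ solution whose maximal time of existence $T^*$ is
finite, and let $t\in(0,T^*)$. Define $\gamma$ and $T_1$ by~\eqref{eq:times},
with $u(\cdot,t)$ and $T^*-t$ in the roles of $u_0$ and $T_0$. Then
$u(\cdot,t)$ is not $(\varepsilon,\beta,\sqrt{T_1}\,\bar\ell)$-sparse in $L^p$
for any parameters satisfying~\eqref{eq:new}.
\end{corollary}

\subsection{Existing literature}

The closest work is~\cite{AB22}, from which we take the overall strategy:
separate $u_0$ into its parts on $S$ and $S^c$, let the heat flow lower the
$L^p$ norm by time $T_1$, and restart the solution there. The difference lies in
the heat estimate. In~\cite[Lemma~2.1]{AB22}, one rescales to $t=1$ and cuts the
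kernel at radius $\bar\ell$. The far field is controlled by the Gaussian tail,
which forces the logarithm in~\eqref{eq:old}. In the near field on $S$, the
kernel is replaced by its maximum, which produces the factor $\bar\ell^d$ and a
dimensional constant. The parameters are then chosen in turn to make the three
terms small. Inequality~\eqref{eq:idea} takes the place of these steps. On the
other hand, their lemma applies to every Schwartz kernel, whereas we exploit the
Gaussian, which is all that the regularity criterion requires.

The tools that we use are classical. The symmetrization
behind~\eqref{eq:idea} is the one commonly used, together with the
Cameron--Martin formula, to bound from below the Gaussian measure of a shifted
ball; see~\cite{LS01} or~\cite[Theorem~B.1]{BLM22}. Up to a dimensional
constant, the resulting bound on $e^{t\Delta}\one_S$ is an instance of the
smoothing estimates in uniformly local spaces~\cite{ARCD04,MT06}. The passage to
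$L^p$ is Schur's test. Our contribution is to notice that these two steps prove
the criterion.

The approach through harmonic measure was developed in~\cite{BFG19,GX19} and,
recently, in~\cite{Gru26,PG26}. Those works involve one-dimensional sparseness
or the sparseness of derivatives, and we make no claim about them. The heat
estimate of~\cite{AB22}, in its original form, is applied to the separation of
Navier--Stokes flows in~\cite{Bra23}.

\section{Preliminaries}

\begin{lemma}\label{lem:heat}
Let $1<p\leq\infty$, and let $f$ be $(\varepsilon,\beta,\ell)$-sparse in $L^p$.
Then
\begin{equation}\label{eq:heat}
  \|e^{t\Delta}f\|_{L^p}\leq
  \Big(\beta+\tfrac43\,\varepsilon^{1-\frac1p}\Big)\|f\|_{L^p}
  \quad\text{for all }t\geq\ell^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $G(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $\chi=\one_{B_\ell}/|B_\ell|$, and
let $S$ be as in~\eqref{eq:sparse}. For $|z|\leq\ell\leq\sqrt t$,
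\[
  \frac{G(x-z)+G(x+z)}{2}
  =G(x)\,e^{-|z|^2/4t}\cosh\frac{x\cdot z}{2t}
  \geq e^{-1/4}G(x)\geq\tfrac34\,G(x).
\]
Averaging over $z\in B_\ell$ gives $G\leq\frac43\,G*\chi$. Since
$\chi*\one_S\leq\varepsilon$ and $\int G=1$,
\[
  G*\one_S\leq\tfrac43\,G*(\chi*\one_S)\leq\tfrac43\,\varepsilon .
\]
H\"older's inequality for the measure $G(x-y)\,dy$ now yields, pointwise,
\[
  |G*(\one_Sf)|\leq(G*\one_S)^{1-\frac1p}\,(G*|f|^p)^{\frac1p}
  \leq\tfrac43\,\varepsilon^{1-\frac1p}\,(G*|f|^p)^{\frac1p},
\]
where $(G*|f|^p)^{1/p}$ is read as $\|f\|_{L^\infty}$ if $p=\infty$. This last
factor has $L^p$ norm $\|f\|_{L^p}$. Adding
$\|G*(\one_{S^c}f)\|_{L^p}\leq\|f\|_{L^p(S^c)}\leq\beta\|f\|_{L^p}$, we
obtain~\eqref{eq:heat}.
\end{proof}

\begin{remark}
The power of $\varepsilon$ in~\eqref{eq:heat} is optimal. For $\rho<1$, the
field $f=\one_{B_\rho}e_1$ is $(\rho^d,\beta,1)$-sparse for every $\beta$. On
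$B_1$ we have $|e^{\Delta}f|\geq c(d)\rho^d$, and therefore
$\|e^{\Delta}f\|_{L^p}\geq c(d,p)(\rho^d)^{1-1/p}\|f\|_{L^p}$.
\end{remark}

\section{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\min\{\ell,\sqrt{T_1}\}$ and
$\delta=\varepsilon(\ell/r)^d=\varepsilon\max\{1,\bar\ell\}^d$, so that
$\delta^{1-1/p}\leq\gamma/5$. Since $B_r(x)\subset B_\ell(x)$, the field $u_0$
is $(\delta,\beta,r)$-sparse. Moreover, $T_1<\bar T$ because
$\gamma/(2C_1)<c_p$. By Lemma~\ref{lem:heat}, \eqref{eq:duhamel}
and~\eqref{eq:times},
\[
  \|u(\cdot,T_1)\|_{L^p}
  \leq\Big(\frac\gamma5+\frac43\cdot\frac\gamma5+\frac\gamma2\Big)\|u_0\|_{L^p}
  \leq\gamma\|u_0\|_{L^p}=c_pT_0^{-\theta}.
\]
According to~\eqref{eq:Tbar}, the guaranteed existence time of $u(\cdot,T_1)$
is thus at least $T_0$. Restarting at $T_1$ continues $u$ to $(0,T_1+T_0]$.

Finally, assume~\eqref{eq:old} with $C_0=5$. Then $\bar\ell^2\geq5\log5>1$, so
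$(\varepsilon\bar\ell^d)^{1-1/p}\leq\varepsilon^{1-1/p}\bar\ell^d\leq\gamma/5$,
and~\eqref{eq:new} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
By maximality, $T^*-t$ exceeds the guaranteed existence time of $u(\cdot,t)$.
If $u(\cdot,t)$ were sparse with parameters as in~\eqref{eq:new},
Theorem~\ref{thm:main} would continue $u$ past $T^*$.
\end{proof}

\begin{example}\label{ex:slabs}
We compare the hypotheses~\eqref{eq:new} and~\eqref{eq:old} when $p=\infty$.
Fix $\gamma\in(0,1)$ and consider the periodic array of slabs
\[
  S=\{x\in\R^d: x_1\in h\Z+[0,h\gamma/10]\},\qquad u_0=\one_S\,e_2 .
\]
Then $u_0$ is divergence free, and the times $T_0,T_1$ given
by~\eqref{eq:times} do not depend on $h>0$. As $h\to0$, the density of $S$ in
balls of radius $\sqrt{T_1}$ tends to $\gamma/10$, uniformly in the center.
Hence~\eqref{eq:new} holds for small $h$, with $\bar\ell=1$ and
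$\varepsilon=\beta=\gamma/5$.

Conversely, any set admissible in Definition~\ref{def:sparse} contains $S$ up
to a null set. Averaging over the centers of the balls shows that
$\varepsilon\geq\gamma/10$, at every scale. Thus~\eqref{eq:old} would require
$(\log(1/\gamma))^{d/2}\leq\bar\ell^d\leq10$, whatever the value of
$C_0\geq1$, and this fails for small $\gamma$.
\end{example}

\begin{thebibliography}{ARCD04}

\bibitem[AB22]{AB22}
D.~Albritton and Z.~Bradshaw.
Remarks on sparseness and regularity of Navier--Stokes solutions.
\emph{Nonlinearity}, 35:2858--2877, 2022. arXiv:2110.02187.

\bibitem[ARCD04]{ARCD04}
J.~M. Arrieta, A.~Rodr\'iguez-Bernal, J.~W. Cholewa, and T.~Dlotko.
Linear parabolic equations in locally uniform spaces.
\emph{Math. Models Methods Appl. Sci.}, 14:253--293, 2004.

\bibitem[BFG19]{BFG19}
Z.~Bradshaw, A.~Farhat, and Z.~Gruji\'c.
An algebraic reduction of the `scaling gap' in the Navier--Stokes regularity
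problem.
\emph{Arch. Ration. Mech. Anal.}, 231:1983--2005, 2019.

\bibitem[BLM22]{BLM22}
R.~Bazaes, I.~Lammers, and C.~Mukherjee.
Subcritical Gaussian multiplicative chaos in the Wiener space: construction,
moments and volume decay. arXiv:2211.08996, 2022.

\bibitem[Bra23]{Bra23}
Z.~Bradshaw.
Remarks on the separation of Navier--Stokes flows. arXiv:2312.11353, 2023.

\bibitem[FJR72]{FJR72}
E.~B. Fabes, B.~F. Jones, and N.~M. Rivi\`ere.
The initial value problem for the Navier--Stokes equations with data in $L^p$.
\emph{Arch. Ration. Mech. Anal.}, 45:222--240, 1972.

\bibitem[GIM99]{GIM99}
Y.~Giga, K.~Inui, and S.~Matsui.
On the Cauchy problem for the Navier--Stokes equations with nondecaying initial
data.
In \emph{Advances in Fluid Dynamics}, Quad. Mat.~4, pages 27--68, 1999.

\bibitem[Gru13]{Gru13}
Z.~Gruji\'c.
A geometric measure-type regularity criterion for solutions to the 3D
Navier--Stokes equations.
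\emph{Nonlinearity}, 26:289--296, 2013.

\bibitem[Gru26]{Gru26}
Z.~Gruji\'c.
Logarithmic depletion of vortex stretching and singularity evasion in the 3D
Navier--Stokes equations. arXiv:2607.08866, 2026.

\bibitem[GX19]{GX19}
Z.~Gruji\'c and L.~Xu.
Asymptotic criticality of the Navier--Stokes regularity problem.
arXiv:1911.00974, 2019.

\bibitem[LS01]{LS01}
W.~V. Li and Q.-M. Shao.
Gaussian processes: inequalities, small ball probabilities and applications.
In \emph{Stochastic Processes: Theory and Methods}, Handbook of Statist.~19,
pages 533--597. North-Holland, 2001.

\bibitem[MT06]{MT06}
Y.~Maekawa and Y.~Terasawa.
The Navier--Stokes equations with initial data in uniformly local $L^p$ spaces.
\emph{Differential Integral Equations}, 19:369--400, 2006.

\bibitem[PG26]{PG26}
M.~P. Phiri and Z.~Gruji\'c.
Dynamic interpolation and higher-order turbulence scales in 3D Navier--Stokes
flows. arXiv:2610.33911, 2026.

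\bibitem[Tsa18]{Tsa18}
T.-P. Tsai.
\emph{Lectures on Navier--Stokes Equations}.
Graduate Studies in Mathematics~192. American Mathematical Society, 2018.

\end{thebibliography}

\end{document}
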